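\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\Cs}{C_{\mathrm{sum}}}

\begin{document}
\title{The Optimal Power-Scaling Law of\\ Very Large Multiuser MIMO Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $K$ single-antenna terminals transmits to an array of $M$
antennas over a Rayleigh channel that stays constant for $T$ symbols and is
known to no one in advance. With pilots and linear detection, the radiated
power can be reduced as $1/\sqrt{M}$ at no loss in rate. We determine how far
it can be reduced by any coding scheme. When $K=o(\min\{M,T\})$, the capacity
region is asymptotically a box whose sides are given in closed form, for all
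relative growth rates of $M$ and $T$. The condition on $K$ cannot be weakened.
In particular, for $K\ll T\ll M$, the least power that supports $R\le1.82$
nats per symbol is asymptotically $1.306R/\sqrt{MT}$. For fixed $K$ and $T$,
the capacity region converges to that of an explicit Gaussian matrix channel.
For all $M$, $K$, $T\ge2$ and all powers, the sum capacity is found within an
absolute constant factor.
\end{abstract}

\begin{IEEEkeywords}
Energy efficiency, multiuser MIMO, noncoherent capacity, power scaling,
spiked random matrices
\end{IEEEkeywords}

\section{Introduction}

A base station (BS) with a very large antenna array allows its users to
transmit with very little power. Ngo, Larsson and Marzetta \cite{NLM}
quantified this effect for the multiuser multiple-input multiple-output
(MU-MIMO) uplink. If the BS knows the channel, the power can fall as $1/M$,
where $M$ is the number of antennas. If the BS estimates the channel from
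$\tau$ pilot symbols, a user with large-scale fading $\beta_k$ and power
$E/\sqrt M$ attains the limiting rate
\begin{equation}\label{eq:NLM}
 (1-\tau/T)\log(1+\tau\beta_k^2E^2)
\end{equation}
with a linear receiver. This is \cite[Prop.~5]{NLM}, with the training
overhead in a coherence interval of $T$ symbols included. It describes one
family of schemes, and leaves open what the channel itself permits.

Later converses for this regime concern orders of growth. For a single user on
a wideband channel, G\'omez-Cuba \emph{et al.} \cite{GC1} showed that the
exponent $1/2$ is optimal when $T$ is fixed. G\'omez-Cuba \cite{GC2} then let
$T$ grow as a power of $M$, and showed that the array gain has the exponent of
$\min\{M,\sqrt{MT}\}$. These are the results closest to ours. They do not
identify the constant, and they treat one transmit antenna. Order-of-growth
laws for random access within one fading block appear in \cite{Gao}. Sharp
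results are known in other limits: high power \cite{ZT}, low power with a
fixed array \cite{Verdu,RMZ}, and a growing array with fixed power and input
dimension \cite{YC}. There are also nonasymptotic bounds \cite{HH,Dev} and
replica evaluations of achievable rates \cite{TMVT}.

Here we find the power-scaling law of the capacity itself, including its
constant. The contributions are as follows.
\begin{itemize}
\item For $K=o(\min\{M,T\})$ users, we give the capacity region in closed form
up to a factor $1+o(1)$. The ratio $T/M$ and the near--far ratios are
arbitrary, and the condition on $K$ is sharp. We also find the limiting region
for fixed $K$ and $T$, which is the setting of \eqref{eq:NLM}. See
Section~\ref{sec:main}.
\item For any number of users, any power and any $T\ge2$, we determine the sum
capacity within an absolute constant factor. For heavily loaded systems with a
large array and total power at most one, we determine its leading term. See
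Section~\ref{sec:load}.
\end{itemize}

The analysis draws on the theory of spiked random matrices \cite{BBP,BGN}. For
a prescribed prior on the spike, the mutual information of such models is
known through spherical integrals \cite{GM,HK} and replica-symmetric formulas
\cite{Mio}. The function $f_\gamma$ below is a quantity of this kind, and we
do not claim it as new. What we add is the optimization over all inputs, the
uniformity in $T/M$ and in the power, and a bound for each individual user
that holds under interference of arbitrary strength.

\section{System Model and Preliminaries}

\subsection{Uplink Model}

In one coherence interval the BS receives the $M\times T$ matrix
\begin{equation}\label{eq:model}
 \B Y=\sum_{k=1}^K\B h_k\B x_k^H+\B N .
\end{equation}
The entries of the $\B h_k$ and of $\B N$ are i.i.d.\ $\mathcal{CN}(0,1)$ and
are redrawn in every interval. Only their statistics are known. The
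large-scale fading is absorbed into $\B x_k\in\mathbb C^T$, so an average
transmit power $p$ means $\E\|\B x_k\|^2\le T\beta_kp$. Logarithms are natural
and rates are in nats per symbol. The capacity region $\mathcal C$ is the
closure of the set of nonnegative rates with
\begin{equation}\label{eq:region}
 T\sum_{k\in\mathcal K}R_k\le
 I(\B x_{\mathcal K};\B Y\,|\,\B x_{\mathcal K^c},Q)
 \quad\text{for all }\mathcal K\subseteq\{1,\dots,K\},
\end{equation}
for some inputs that meet the power constraints and are independent given a
time-sharing variable $Q$. The largest sum rate is $\Cs$. We use the
parameters
\begin{equation}
 \gamma\triangleq\sqrt{T/M},\qquad a_k\triangleq\beta_kp\sqrt{MT},
\end{equation}
in which the power constraint reads $\E\|\B x_k\|^2\le\gamma a_k$. We also set
\[
 \psi_\gamma(t)\triangleq\int_0^t\frac{r\,dr}{1+\gamma r}
 =\frac{\gamma t-\log(1+\gamma t)}{\gamma^2},\qquad\psi_0(t)=\frac{t^2}2 .
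\]

\subsection{Review of Some Information Bounds}

Given the inputs, the columns of $\B Y^H$ are i.i.d.\
$\mathcal{CN}(\B0,\B I+\B S)$, where $\B S\triangleq\sum_k\B x_k\B x_k^H$.
Thus $\B Y^H\B Y$ is a sufficient statistic. Let $P_{\B S}$ be the conditional
law of $\B Y$. For $\B S,\B S'\succeq\B0$ and $\B\Delta=\B S-\B S'$, adding
the reverse divergence gives
\begin{equation}\label{eq:KL}
 D(P_{\B S}\|P_{\B S'})\le
 M\tr\big[(\B I+\B S')^{-1}\B\Delta(\B I+\B S)^{-1}\B\Delta\big]
 \le M\|\B\Delta\|_F^2 .
\end{equation}
If $\omega-\B S-\B Y$ is a Markov chain and $\hat{\B S}\succeq\B0$ is a
function of $\omega$, then
\begin{equation}\label{eq:side}
 I(\B S;\B Y)\le I(\B S;\omega)+I(\B S;\B Y|\omega)
 \le I(\B S;\omega)+\E D(P_{\B S}\|P_{\hat{\B S}}).
\end{equation}
A nonnegative integer variable with mean at most $y$ has entropy at most
\[
 \chi(y)\triangleq\log(1+y)+y\log(1+1/y).
\]
If all $\beta_k=1$, revealing $\B H=[\B h_1\cdots\B h_K]$ to the BS gives the
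coherent bound
\begin{equation}\label{eq:coh}
 \Cs\le\E\log\det(\B I+p\B H^H\B H)
 \le\min\{K,M\}\log\Big(1+\frac{KMp}{\min\{K,M\}}\Big).
\end{equation}

\subsection{Review of Some Results on Large Random Matrices}

Let $T\to\infty$ and $T/M\to\gamma^2\in[0,\infty)$. The empirical eigenvalue
distribution of $(\B N^H\B N-M\B I)/\sqrt{MT}$ then converges weakly, in
probability, to a compactly supported law $\mu_\gamma$ on
$(-\infty,\gamma+2]$. It is a centered and rescaled Mar\v{c}enko--Pastur law
for $\gamma>0$ \cite{MP}, and the semicircle law for $\gamma=0$ \cite{BY}.
Every $w\in\mathbb C\setminus[\gamma-2,\gamma+2]$ can be written uniquely as
$w=\gamma+b+1/b$ with $|b|>1$. In this variable,
\begin{equation}\label{eq:g}
 g(w)\triangleq\int\frac{\mu_\gamma(d\lambda)}{w-\lambda}=\frac1{b+\gamma}.
\end{equation}
For real $b>1$, integrating \eqref{eq:g} and matching at $w=\infty$ gives
\begin{equation}\label{eq:U}
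 U(w)\triangleq\int\log(w-\lambda)\,\mu_\gamma(d\lambda)
 =\log(b+\gamma)+\psi_\gamma(1/b).
\end{equation}

\section{Capacity and Asymptotic ($M\to\infty$) Power Efficiency}
\label{sec:main}

\subsection{Growing Coherence Interval}

For $\gamma\ge0$, define
\begin{equation}\label{eq:f}
 f_\gamma(a)\triangleq
 \begin{cases}
  \psi_\gamma(a),&0\le a\le1,\\[1mm]
  \displaystyle\log\frac{a(a+\gamma)}{1+\gamma a}+\psi_\gamma(1/a),&a\ge1.
 \end{cases}
\end{equation}
Appendix~\ref{app:f} shows that $af_\gamma'(a)=f_\gamma(a)$ has a unique
positive root $a_*=a_*(\gamma)$, that $a_*>1$, and that the least concave
majorant of $f_\gamma$ is
\begin{equation}\label{eq:F}
 F_\gamma(a)\triangleq
 \begin{cases}
  a\,f_\gamma(a_*)/a_*,&a\le a_*,\\
  f_\gamma(a),&a\ge a_*.
 \end{cases}
\end{equation}
The following is our main result.

\begin{proposition}\label{prop:main}
Let $M,T\to\infty$, and let $\gamma$, $K$ and $a_1,\dots,a_K$ vary
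arbitrarily with $M$ and $T$.
\begin{itemize}
\item[a)] If $K=o(\min\{M,T\})$, then the rates
\[
 R_k=(1-o(1))\,F_\gamma(a_k),\qquad k=1,\dots,K,
\]
are simultaneously achievable. The $o(1)$ term is uniform in $k$ and in
$a_1,\dots,a_K$.
\item[b)] For any $K$, if $a_k\ge e^{-o(T)}$, then every point of
$\mathcal C$ satisfies
\[
 R_k\le(1+o(1))\,F_\gamma(a_k).
\]
\item[c)] If $K/\min\{M,T\}\not\to0$, then the conclusion of a) fails for some
choice of $a_1=\dots=a_K$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Proposition~\ref{prop:main} gives the optimal power-scaling law. Along
subsequences, $F_\gamma$ converges to a continuous, strictly increasing
function, after rescaling if $\gamma\to\infty$ (Lemma~\ref{lem:f}). Hence, for
$K=o(\min\{M,T\})$, the least power with which user $k$ can sustain a fixed
rate $R>0$ is
\begin{equation}\label{eq:law}
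 p_k^\star=(1+o(1))\,\frac{F_\gamma^{-1}(R)}{\beta_k\sqrt{MT}},
\end{equation}
and all users can operate at these powers at the same time. For $T\gg M$,
\eqref{eq:law} reduces to $(e^R-1)/(\beta_kM)$, the law for perfect channel
knowledge in \cite[Prop.~1]{NLM}. For $T\ll M$ it is governed by
\begin{equation}\label{eq:F0}
 F_0(a)=\begin{cases}
  (0.7657\ldots)\,a,&a\le a_*(0)\approx2.382,\\
  \log a^2+1/(2a^2),&a\ge a_*(0).
 \end{cases}
\end{equation}

\begin{remark}
The scheme behind a) uses no pilots. Each user sends isotropic vectors of
constant energy \cite{MH}. If $a_k<a_*$, the user is active in only a fraction
$a_k/a_*$ of the intervals; such duty cycles are familiar from the wideband
regime \cite{Verdu,RMZ}. The BS decodes each user separately. The value $a=1$
is the threshold at which a user creates an outlying eigenvalue of
$\B Y^H\B Y$ \cite{BBP}. Since $a_*>1$, an active user always operates above
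this threshold.
\end{remark}

\subsection{Fixed Coherence Interval}

When $T$ is fixed, the limit is again a multiple-access channel. Let
$\mathcal C_\infty$ be the region defined as in \eqref{eq:region} for
\begin{equation}\label{eq:limit}
 \B V=\sum_{k=1}^K\B\xi_k\B\xi_k^H+\B W,\qquad
 \B\xi_k\in\mathbb C^T,\quad\E\|\B\xi_k\|^2\le T\beta_kE,
\end{equation}
where $\B W$ is a $T\times T$ Hermitian matrix with density proportional to
$\exp(-\frac12\tr\B W^2)$.

\begin{proposition}\label{prop:fixed}
Fix $K,T\ge1$, $E$ and the $\beta_k$, and let $p=E/\sqrt M$. Then
$\mathcal C\to\mathcal C_\infty$ in Hausdorff distance as $M\to\infty$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

Proposition~\ref{prop:fixed} replaces the achievable rates \eqref{eq:NLM} by
the limit of the whole capacity region. It also covers $K\ge T$, where
orthogonal pilots leave no room for data.

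\subsection{Multicell Systems}

The proof of Proposition~\ref{prop:main}a) uses only two properties of the
interference. It is independent of the desired user's channel and signal, and
its rank is $o(\min\{M,T\})$. The proof therefore applies without change to
$L$ cells with $K$ users each, provided that $LK=o(\min\{M,T\})$. Every user
obeys \eqref{eq:law}, with $\beta_k$ the gain to its own BS, whatever the
intercell gains are. No cooperation between cells is needed. Suppressing
intercell interference through the spectrum of the received matrix was
proposed in \cite{MCV}, where the separation relies on a power margin. Here no
margin is required.

\section{Energy and Spectral Efficiency at Arbitrary Load}\label{sec:load}

In this section all $\beta_k=1$. The total power is $P=Kp$, and the energy
efficiency is $\Cs/P$. By symmetry, every user can have the rate $\Cs/K$. For
$K=o(\min\{M,T\})$, \eqref{eq:law} shows that the best energy efficiency at a
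fixed rate $R$ per user is asymptotically $\sqrt{MT}\,R/F_\gamma^{-1}(R)$.
This is constant for $R\le f_\gamma(a_*)$ and decreases afterwards.

We now remove the restriction on $K$. Let $\log^+=\max\{\log,0\}$ and
\[
 n\triangleq\min\{K,M,T\},\qquad
 \ell\triangleq\log^+\frac1{P\sqrt{MT}},\qquad
 G\triangleq\sqrt{M\min\{M,T+\ell\}} .
\]

\begin{proposition}\label{prop:all}
There are absolute constants $c_1,c_2,c_3>0$ such that, for all $M,K\ge1$,
$T\ge2$ and $p>0$,
\begin{equation}\label{eq:all}
 c_1\,n\log\Big(1+\frac{GP}n\Big)\le\Cs\le c_2\,n\log\Big(1+\frac{GP}n\Big).
\end{equation}
If moreover $\sqrt{T/M}\le P\le1$, then
\begin{equation}\label{eq:gap}
 \Big|\Cs-n\Big(2-\frac nT\Big)\log\big(P\sqrt{M/T}\big)\Big|\le c_3T .
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:all}.
\end{IEEEproof}

By \eqref{eq:all}, a fixed rate per user can be sustained with power of order
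$1/M+1/\sqrt{MT}$ if and only if $K=O(\min\{M,T\})$, and never with power of
smaller order. The term $\ell$ is the gain from flash signaling \cite{Verdu}.
It matters only when $P\sqrt{MT}$ is exponentially small in $T$. For $K=1$ and
$T\ll\ell\le M$ it makes $\Cs/F_\gamma(a_1)$ unbounded, so the lower bound on
$a_k$ in Proposition~\ref{prop:main}b) cannot be dropped.

\begin{remark}
Equation \eqref{eq:gap} gives the leading term of $\Cs$ when $K$ is at least
of order $T$ and $P\sqrt{M/T}\to\infty$ with $P\le1$. For $K\ge T$ the
coefficient of the logarithm is $T$. For the zero-forcing (ZF) rate of
\cite{NLM}, with $k$ active users and $\tau\ge k$ pilots, the coefficient is
$2k(1-\tau/T)\le T/2$.
\end{remark}

\section{Numerical Results}

We evaluate the limiting formulas for $K\ll T\ll M$. With $\tau=tT$, the rate
\eqref{eq:NLM} equals $(1-t)\log(1+ta_k^2)$. Table~\ref{tab:1} lists the
normalized power $a_k$ that this rate requires with the best $t$, together
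with the optimum from \eqref{eq:F0}. The optimal scheme saves about $4$~dB at
these rates, and no scheme can asymptotically save more.

\begin{table}[h]
\caption{Required value of $\beta_kp\sqrt{MT}$ in the limit $K\ll T\ll M$.}
\label{tab:1}
\centering
\begin{tabular}{|c|c|c|c|}\hline
Bits per symbol per user&Pilots, \eqref{eq:NLM}&Optimum, \eqref{eq:F0}&Saving\\\hline
1&2.33&0.91&4.1 dB\\
2&4.56&1.81&4.0 dB\\
3&7.75&2.74&4.5 dB\\\hline
\end{tabular}
\end{table}

\section{Conclusion}

When the users are few compared with both the antennas and the coherence
length, the least power needed on the uplink is given by \eqref{eq:law}, and
interference has asymptotically no cost. For a fixed coherence length and a
fixed number of users, the limit is the Gaussian channel \eqref{eq:limit},
whose region we have not reduced to a closed form. At every load, the sum
capacity is known within a constant factor. We have not found the exact
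constant when $K$ grows at least as fast as $\min\{M,T\}$ and the sum rate is
of order $\min\{M,T\}$.

\appendix

\subsection{Properties of $f_\gamma$ and $F_\gamma$}\label{app:f}

\begin{lemma}\label{lem:f}
The root $a_*$ is unique and exceeds $1$, and \eqref{eq:F} is the least
concave majorant of $f_\gamma$. Furthermore:
\begin{itemize}
\item[i)] For $\gamma$ in a bounded set, $F_\gamma(a)\ge c\log(1+a)$ with a
constant $c>0$, and $f_\gamma(a)=\log\frac{a^2}{1+\gamma a}+o(1)$ as
$a\to\infty$.
\item[ii)] As $\gamma\to\infty$, $F_\gamma(\gamma m)/\log(1+m)\to1$ uniformly
in $m>0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
On $[0,1]$, $f_\gamma'(a)=a/(1+\gamma a)$ is strictly increasing. On
$[1,\infty)$,
\begin{align*}
 f_\gamma'(a)&=\frac1{a(1+\gamma a)}+\frac{1-a^{-2}}{a+\gamma},\\
 a^3(a+\gamma)f_\gamma''(a)&=2-(a+\gamma)\frac{a(1+2\gamma a)}{(1+\gamma a)^2}
 -\frac{a(a^2-1)}{a+\gamma}.
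\end{align*}
So $f_\gamma$ is $C^1$ and increasing. The last expression equals
$1/(1+\gamma)$ at $a=1$ and decreases strictly to $-\infty$. Hence $f_\gamma$
is strictly convex up to a point beyond $1$, and strictly concave after it.
Since $f_\gamma(0)=0$ and $f_\gamma(a)/a\to0$ as $a\to\infty$, the first claim
follows.

For i), use $F_\gamma(a)\ge\min\{a,1\}\psi_\gamma(1)$, together with
$f_\gamma(a)\ge\log\frac a{1+\gamma}$ for $a\ge1$. The expansion is immediate
from \eqref{eq:f}.

For ii), comparing derivatives gives $0\le\psi_\gamma(t)\le\log(1+t/\gamma)$
for $t\le1$. For $a\ge1$ we have
$f_\gamma(a)=\log(1+a/\gamma)-\log(1+1/(\gamma a))+\psi_\gamma(1/a)$.
Therefore, for all $m$,
\[
 \log(1+m)-1/\gamma\le f_\gamma(\gamma m)\le F_\gamma(\gamma m)\le\log(1+m).
\]
This proves ii) for $m\ge m_0\triangleq\gamma^{-1/2}$. For $m<m_0$, use
$F_\gamma(\gamma m)\ge(m/m_0)F_\gamma(\gamma m_0)$.
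\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:main}}\label{app:main}

A uniform statement can fail only along some sequence of parameters. We may
therefore pass to subsequences on which the parameters converge in
$[0,\infty]$. In steps 1)--4) we assume $\gamma\to\gamma_0<\infty$, and $g$,
$U$ and $b$ refer to $\mu_{\gamma_0}$. We write $O_P$ and $o_P$ for orders in
probability.

\subsubsection{One User in Low-Rank Interference}
Consider
\begin{equation}\label{eq:one}
 \B Y=\sqrt s\,\B h\B u^H+\B Z,\qquad\B Z=\B N+\B B,\qquad s=\gamma\alpha .
\end{equation}
Here $\B h\sim\mathcal{CN}(\B0,\B I_M)$, $\B u$ is uniform on the unit sphere
of $\mathbb C^T$, and $\B h,\B u,\B Z$ are independent. The rank of $\B B$ is
at most $K=o(T)$. Put
\[
 \B A\triangleq\frac{\B Y^H\B Y-M\B I}{\sqrt{MT}},\qquad
 \rho\triangleq\frac{\alpha^2}{1+\gamma\alpha}.
\]
Let $\nu$ be the spectral measure of $\B A$ at $\B u$, defined by
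$\int\phi\,d\nu=\B u^H\phi(\B A)\B u$.

\begin{lemma}\label{lem:spec}
The empirical eigenvalue distribution of $\B A$ converges weakly, in
probability, to $\mu_{\gamma_0}$. Furthermore:
\begin{itemize}
\item[i)] If $\alpha\to\alpha_0\in[1,\infty)$, then $\nu$ converges weakly, in
probability, to a compactly supported law with mean $\alpha_0$. This law is
carried by $(-\infty,w_0]$, where $w_0\triangleq\gamma_0+\alpha_0+1/\alpha_0$,
and it has an atom at $w_0$ if $\alpha_0>1$.
\item[ii)] If $\alpha\to\infty$, then
$\B u^H(\B I+\B A^2)^{-1}\B u=O_P(1/\rho)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We use the resolvent method of \cite{BGN}. Both $\B Y^H\B Y$ and $\B Z^H\B Z$
differ from $\B N^H\B N$ by matrices of rank $o(T)$. By interlacing, both have
the limit law $\mu_{\gamma_0}$ after centering and scaling.

Fix $w$ with $\Im w>0$. Let $\zeta=M+\sqrt{MT}\,w$,
$\B R=(\zeta\B I-\B Z^H\B Z)^{-1}$ and $\B v=\B Z^H\B h$. We have
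\[
 \B Y^H\B Y=\B Z^H\B Z+\sqrt s(\B u\B v^H+\B v\B u^H)+s\|\B h\|^2\B u\B u^H,
\]
so the matrix inversion lemma gives
\begin{equation}\label{eq:wood}
 \frac1{\B u^H(w\B I-\B A)^{-1}\B u}=\frac{(1-r_1)(1-r_2)}{r_0}-\alpha r_3,
\end{equation}
where
\[
 r_0=\sqrt{MT}\,\B u^H\B R\B u,\quad r_1=\sqrt s\,\B u^H\B R\B v,\quad
 r_2=\sqrt s\,\B v^H\B R\B u,\quad r_3=\frac{\|\B h\|^2+\B v^H\B R\B v}M .
\]
Uniformly in $\lambda\ge0$,
\begin{equation}\label{eq:res}
 \frac1{|\zeta-\lambda|}=O\Big(\frac1{\sqrt{MT}}\Big),\qquad
 \frac\lambda{|\zeta-\lambda|}\le1+\frac{|\zeta|}{\Im\zeta}
 =O\Big(\frac1\gamma\Big).
\end{equation}
These bounds do not involve the size of $\B B$.

Given $\B Z$, the variable $r_0$ has variance $O(1/T)$ and mean
$\gamma^{-1}\tr\B R$, which tends to $g(w)\ne0$. Given $\B Z$ and $\B u$, the
variables $r_1,r_2$ are centered Gaussians with variance at most
$s\sup_\lambda\lambda/|\zeta-\lambda|^2=O(s/T)$.

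The matrix $\B Z\B R\B Z^H$ has rank at most $T$ and norm $O(1/\gamma)$. Hence
$\E|\B v^H\B R\B v|/M=O(\gamma)$, so that $\Im r_3=O_P(\gamma)$. For the same
reason, $r_3$ has variance $O(1/M)$ given $\B Z$. Its conditional mean is
\[
 1+\frac{\zeta\tr\B R-T}M\;\longrightarrow\;
 1-\gamma_0^2+\gamma_0(1+\gamma_0w)g(w)=1+\frac{\gamma_0}b\ne0 .
\]
Here we used \eqref{eq:g} and $1+\gamma_0w=(1+\gamma_0b)(1+\gamma_0/b)$.

In case i), \eqref{eq:wood} now yields, in probability,
\[
 \int\frac{\nu(d\lambda)}{w-\lambda}\;\longrightarrow\;
 \frac b{(b+\gamma_0)(b-\alpha_0)} .
\]
The right side is analytic at infinity, with expansion
$1/w+\alpha_0/w^2+\cdots$. It is therefore the Stieltjes transform of a
compactly supported probability law with mean $\alpha_0$. On
$(\gamma_0+2,\infty)$ it is real and analytic, except for a pole at $w_0$ when
$\alpha_0>1$. This proves i).

In case ii), take $w=\mathrm i$ and let $X=\B u^H(w\B I-\B A)^{-1}\B u$. The
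first term on the right of \eqref{eq:wood} is $O_P(1+s/T)=o_P(\alpha)$. Hence
$|X|=O_P(1/\alpha)$ and $\Im(1/X)=O_P(1+\gamma\alpha)$. It follows that
\[
 \B u^H(\B I+\B A^2)^{-1}\B u=-\Im X=|X|^2\,\Im(1/X)=O_P(1/\rho).
\]
\end{IEEEproof}

\subsubsection{Achievability}
We claim that in \eqref{eq:one}, uniformly in $\B B$ and in $\alpha\ge1$,
\begin{equation}\label{eq:ach}
 I(\B u;\B Y)\ge(1-o(1))\,Tf_\gamma(\alpha).
\end{equation}
For $\B\Lambda\succ\B0$, the function
$\det\B\Lambda\,(\B u^H\B\Lambda\B u)^{-T}$ is a probability density with
respect to the uniform law on the sphere. It is the density of the direction
of a $\mathcal{CN}(\B0,\B\Lambda^{-1})$ vector. Using it as a trial posterior,
we obtain for any function $\B\Lambda\succ\B0$ of $\B Y$
\begin{equation}\label{eq:acg}
 \frac1TI(\B u;\B Y)\ge
 \frac1T\E\log\det\B\Lambda-\E\log(\B u^H\B\Lambda\B u).
\end{equation}
We take $\B\Lambda$ to be a function of $\B A$. The bound then compares $\nu$
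with the eigenvalue distribution, much as in the large-deviation approach to
sum rules \cite{GNR}.

Suppose that $\alpha\to\alpha_0<\infty$, and fix $z>w_0$. Let
$\B\Lambda=\phi(\B A)$, where $\phi$ is continuous, lies between two positive
constants, and equals $z-\lambda$ on the supports of both limit laws in
Lemma~\ref{lem:spec}. The right side of \eqref{eq:acg} converges to
$U(z)-\log(z-\alpha_0)$. As $z\downarrow w_0$, \eqref{eq:U} shows that this
tends to
\[
 \log(\alpha_0+\gamma_0)+\psi_{\gamma_0}(1/\alpha_0)
 -\log(\gamma_0+1/\alpha_0)=f_{\gamma_0}(\alpha_0)>0 .
\]

Suppose instead that $\alpha\to\infty$, so that $\rho\to\infty$. Let
$\B\Lambda=\rho^{-1}\B I+(\B I+\B A^2)^{-1}$. Its eigenvalues lie in
$[1/\rho,2]$, and the eigenvalue distribution of $\B A$ is tight. Hence the
first term in \eqref{eq:acg} is $o(\log\rho)$. By Lemma~\ref{lem:spec}ii),
$\rho\,\B u^H\B\Lambda\B u=O_P(1)$. Since also $\B u^H\B\Lambda\B u\le2$, we
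get $-\E\log(\B u^H\B\Lambda\B u)\ge(1-o(1))\log\rho$. With
Lemma~\ref{lem:f}i), this proves \eqref{eq:ach}.

Now let user $k$ choose $\alpha_k=\max\{a_k,a_*\}$ and be active with
probability $a_k/\alpha_k$, according to a schedule $Q$ known to the BS. When
active, it sends $\sqrt{\gamma\alpha_k}\,\B u_k$, with independent uniform
directions $\B u_k$. This meets the power constraint. Given $Q$, the other
users form a matrix $\B B$ of rank less than $K$. By \eqref{eq:ach},
\[
 \frac1TI(\B x_k;\B Y|Q)\ge(1-o(1))\frac{a_k}{\alpha_k}f_\gamma(\alpha_k)
 =(1-o(1))F_\gamma(a_k).
\]
These rates satisfy \eqref{eq:region}, because the inputs are independent
given $Q$.

\subsubsection{Converse for Constant Energy}
Let $J(\alpha)=I(\B u;\B Y)/T$ in \eqref{eq:one} with $\B B=\B0$. For all $M$,
$T$ and $\alpha$,
\begin{equation}\label{eq:crude}
 J(\alpha)\le\psi_\gamma(\alpha),\qquad J(\alpha)\le\log(1+\rho)+4 .
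\end{equation}
The first bound holds because
$D(P_{s\B u\B u^H}\|P_{\B0})=M(s-\log(1+s))=T\psi_\gamma(\alpha)$. For the
second, let $\hat{\B u}$ be the nearest point to $\B u$ in an $\epsilon$-net
of the sphere with at most $(3/\epsilon)^{2T}$ points. Then
\[
 D(P_{s\B u\B u^H}\|P_{s\hat{\B u}\hat{\B u}^H})
 =T\rho\,(1-|\B u^H\hat{\B u}|^2)\le T\rho\epsilon^2 .
\]
Apply \eqref{eq:side} with $\omega=\hat{\B u}$ and $\epsilon^2=1/(1+\rho)$.

We next show that, uniformly in $\alpha\ge0$,
\begin{equation}\label{eq:J}
 J(\alpha)\le f_\gamma(\alpha)+o(1)\log(1+\alpha).
\end{equation}
By \eqref{eq:crude}, this holds if $\alpha\le1$, if $\alpha\to1$, or if
$\alpha\to\infty$. So let $\alpha\to\alpha_0\in(1,\infty)$, and let
$\theta=\alpha/(1+\gamma\alpha)\to\theta_0$. As a function of $\B u$, the
likelihood is proportional to $\exp(T\theta\B u^H\B A\B u)$. Since
$\E\B u^H\B A\B u=\alpha$,
\begin{equation}\label{eq:JZ}
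 J(\alpha)=\theta\alpha-\frac1T\E\log\mathcal Z,\qquad
 \mathcal Z\triangleq\int e^{T\theta\B v^H\B A\B v}\,d\B v,
\end{equation}
where $d\B v$ is the uniform law on the sphere. This is a rank-one spherical
integral \cite{GM}. We need only a lower bound, which we prove directly.

Since $\alpha_0>1$, we have $g(w_0)=1/(\alpha_0+\gamma_0)<\theta_0$. Choose
$z\in(\gamma_0+2,w_0)$ with $g(z)<\theta_0$. Let
$\lambda_1\ge\dots\ge\lambda_T$ be the eigenvalues of $\B A$. Because of the
atom in Lemma~\ref{lem:spec}i), $\lambda_1\ge z$ with probability tending to
one. Put $d_i=z-\min\{\lambda_i,\gamma_0+2\}>0$, and let $t_i$ be the squared
moduli of the coordinates of $\B v$ in an eigenbasis. When $\lambda_1\ge z$,
\[
 \B v^H\B A\B v\ge z-\sum_{i\ge2}d_it_i .
\]
The vector $(t_2,\dots,t_T)$ has the constant density $(T-1)!$ on the simplex.
Therefore
\[
 \mathcal Z\ge(T-1)!\,e^{T\theta z}\prod_{i\ge2}\frac1{T\theta d_i}\;
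 \Pr\Big\{\sum_{i\ge2}\frac{e_i}{T\theta d_i}\le1\,\Big|\,\B A\Big\},
\]
where the $e_i$ are independent unit exponentials. The sum has conditional
mean tending to $g(z)/\theta_0<1$. By Markov's inequality, the last factor is
at least $1-g(z)/\theta_0-o_P(1)$.

A direct calculation gives $\E\tr\B A^2=\alpha^2+(T+s)^2/T=O(T)$. With weak
convergence, this implies $T^{-1}\sum_{i\ge2}\log d_i\to U(z)$ in probability.
Stirling's formula then gives
\[
 T^{-1}\log\mathcal Z\ge\theta_0z-1-\log\theta_0-U(z)-o_P(1).
\]
This bound passes to expectations, because Jensen's inequality gives
$T^{-1}\log\mathcal Z\ge\theta\tr\B A/T$, which is bounded in $L^2$. Let
$z\uparrow w_0$ and use $\theta_0(w_0-\alpha_0)=1$. From \eqref{eq:JZ},
\[
 \limsup J(\alpha)\le\log\theta_0+U(w_0)=f_{\gamma_0}(\alpha_0),
\]
which proves \eqref{eq:J}.

\subsubsection{Converse for General Inputs}
Take $\mathcal K=\{k\}$ in \eqref{eq:region}. Given their inputs, the other
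users only add independent noise, so we may remove them. By concavity of
mutual information we may also drop $Q$ and apply an independent uniform
rotation to the input, as in \cite{MH}. Thus $\B x=\sqrt{\gamma\alpha}\,\B u$,
where $\B u$ is uniform, $\alpha$ is independent of $\B u$, and
$\E\alpha\le a\triangleq a_k$. Then
\[
 I(\B x;\B Y)=I(\alpha;\B Y)+I(\B u;\B Y|\alpha)
 \le I(\alpha;\B Y|\B u)+T\E J(\alpha).
\]
Fix $\delta\in(0,1]$. Given $\B u$, apply \eqref{eq:KL} and \eqref{eq:side}
with $\omega=\lfloor\alpha/\delta\rfloor$ and
$\hat{\B S}=\gamma\delta\omega\B u\B u^H$. This gives, for all $M$ and $T$,
\begin{equation}\label{eq:amp}
 \frac1TI(\B x;\B Y)\le
 \frac{\chi(a/\delta)}T+\delta\min\{a,\delta\}+\E J(\alpha).
\end{equation}
For fixed $\delta$, the first term is
$O\big(T^{-1}(1+\log^+(1/a))\log(1+a)\big)$. This is $o(\log(1+a))$, since
$a\ge e^{-o(T)}$. The second term is at most $2\delta\log(1+a)$. By
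\eqref{eq:J} and Jensen's inequality, the third is at most
$F_\gamma(a)+o(\log(1+a))$. Part b) follows from Lemma~\ref{lem:f}i) on
letting $\delta\to0$.

\subsubsection{The Case $\gamma\to\infty$}
Put $m_k=M\beta_kp=a_k/\gamma$. By Lemma~\ref{lem:f}ii),
$F_\gamma(a_k)=(1+o(1))\log(1+m_k)$. So b) follows from the coherent bound for
one user.

For a), fix an integer $L$ and cut the coherence interval into pieces of
length $L^2M$, discarding a vanishing fraction of it. On each piece, use the
scheme of step 2) with independent directions. For independent inputs, the
mutual information is at least the sum of the mutual informations of the
pieces. Hence user $k$ attains $(1-o(1))F_L(Lm_k)$. Now let $L\to\infty$ and
use Lemma~\ref{lem:f}ii) again.

\subsubsection{Sharpness of the Condition on $K$}
Let all $\beta_k=1$. Removing users can only help the others. After removing
users and passing to a subsequence, we are in one of two cases, with a
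constant $\kappa>0$.

In the first case, $\kappa T\le K\le T/2$. For fixed $M,K,T$, the pre-log as
$p\to\infty$ with cooperating users is $j(1-j/T)$, where
$j=\min\{K,M,\lfloor T/2\rfloor\}$ \cite{ZT}. This is at most $K(1-\kappa)$,
whereas $F_\gamma(p\sqrt{MT})/\log p\to1$. So a) fails if $p$ grows fast
enough.

In the second case, $K/M\to\kappa$ and $\gamma\to\infty$. Take $p=1/M$, so
that $F_\gamma(a_k)\to\log2$. By \eqref{eq:coh}, $\limsup\Cs/K$ is at most the
mean of $\log(1+\lambda)$ under a nondegenerate Mar\v{c}enko--Pastur law with
mean $1$. This is strictly less than $\log2$, which proves c).

\subsection{Proof of Proposition~\ref{prop:fixed}}\label{app:fixed}

Let $\B\xi_k=M^{1/4}\B x_k$, $\B\Xi=\sum_k\B\xi_k\B\xi_k^H$ and
$\B V_M=(\B Y^H\B Y-M\B I)/\sqrt M$. The statistic $\B V_M$ is sufficient.
Write $\B V_\infty$ for the output of \eqref{eq:limit}, and
$I_M=I(\B\xi_{\mathcal K};\B V_M|\B\xi_{\mathcal K^c})$ for $M\le\infty$.

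\subsubsection{Bounded Inputs}
Suppose that the inputs are independent, that $\|\B\xi_k\|^2\le L$, and that
their laws converge weakly as $M\to\infty$. We show that $I_M\to I_\infty$.

Given the inputs, $\B V_M-\B\Xi$ is a normalized sum of $M$ centered i.i.d.\
matrices. By the central limit theorem it converges in law to $\B W$,
uniformly over bounded inputs. Thus $(\B\xi,\B V_M)$ converges in law to
$(\B\xi,\B V_\infty)$. Since
$I_M=I(\B\xi_{\mathcal K};\B V_M,\B\xi_{\mathcal K^c})$, lower semicontinuity
gives $\liminf I_M\ge I_\infty$.

Let $P_M^0$ be the law of $\B V_M$ for zero input. Then
\[
 I_M=M\E\{\tr\B S-\log\det(\B I+\B S)\}
 -D\big(P_{\B\xi_{\mathcal K^c},\B V_M}\,\big\|\,
 P_{\B\xi_{\mathcal K^c}}\otimes P_M^0\big).
\]
Since $\B S=\B\Xi/\sqrt M$, the first term tends to $\frac12\E\tr\B\Xi^2$,
which is the corresponding term for \eqref{eq:limit}. The divergence is
jointly lower semicontinuous. Hence $\limsup I_M\le I_\infty$.

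\subsubsection{Truncation}
For independent inputs, $I_M$ is at most the sum of the single-user mutual
informations. By \eqref{eq:crude} and \eqref{eq:amp} with $\delta=1$,
\begin{equation}\label{eq:loggrowth}
 I_M\le c\,\big(1+\log(1+\E\tr\B\Xi)\big),
\end{equation}
where $c$ depends only on $K$ and $T$. By lower semicontinuity, this also
holds for $M=\infty$.

Take any admissible $(Q,\B\xi)$. Let $\omega$ be the vector of indicators of
the events $\|\B\xi_k\|^2>L$, so that $\Pr\{\omega\ne0\}=O(1/L)$. The inputs
remain independent given $(Q,\omega)$. Adding $\omega$ to the time-sharing
variable lowers each bound in \eqref{eq:region} by at most
$H(\omega)=O(L^{-1}\log L)$. By \eqref{eq:loggrowth} and Jensen's inequality,
the event $\omega\ne0$ then contributes $O(L^{-1}\log L)$ to each bound, and we
silence all users on this event. So the restriction $\|\B\xi_k\|^2\le L$
changes the region by $O(L^{-1}\log L)$, uniformly in $M\le\infty$.

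It remains to compare the restricted regions. By Carath\'eodory's theorem, $Q$
needs at most $2^K+K$ values. The admissible laws of $(Q,\B\xi)$ then form a
weakly compact set. By step 1), all the bounds in \eqref{eq:region} converge
uniformly on this set. Hence the restricted regions converge, and letting
$L\to\infty$ completes the proof.

\subsection{Proof of Proposition~\ref{prop:all}}\label{app:all}

All implied constants in this proof are absolute. If $\ell>0$, then
$GP\le e^{-\ell}\sqrt{1+\ell/T}\le1$, so that
\begin{equation}\label{eq:small}
 GP/2\le n\log(1+GP/n)\le GP\qquad(\ell>0).
\end{equation}

\subsubsection{Upper Bounds}
Put $T'=T+\ell$. Suppose first that $T'>M$, so that $G=M$. If $T\ge M$,
\eqref{eq:coh} is the required bound. If $T<M$, then $\ell>0$, and we combine
$\Cs\le MP$ with \eqref{eq:small}.

Now let $T'\le M$. We have $T\Cs\le\sup I(\B S;\B Y)$, where $\B S$ has rank
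at most $n$ and $\E\tr\B S\le TP$. Define
\[
 \sigma=\sqrt{T'/M},\qquad y=\frac{\tr\B S}\sigma,\qquad
 r=\min\{\lfloor y\rfloor,n\},\qquad y_r=\E\{y\,|\,r\}\ge r .
\]
Then $\E y\le\bar y\triangleq(T/T')GP$.

Write the best rank-$r$ approximation of $\B S$ as $\B L\B L^H$, where
$\B L\in\mathbb C^{T\times r}$ is lower trapezoidal with a real diagonal. Thus
$\B L$ has $D_r=r(2T-r)$ real coordinates, and $\|\B L\|_F^2\le\sigma y$. If
$r=n$, the approximation is exact. If $r<n$, each discarded eigenvalue is at
most $\sigma y/(r+1)\le\sigma$, and $y<n$. In both cases,
\begin{equation}\label{eq:resid}
 \|\B S-\B L\B L^H\|_F^2\le\sigma^2\min\{y,n\}.
\end{equation}

For $r\ge1$, let $\hat{\B L}=\B L+\epsilon\B E$, where $\B E$ has independent
$\mathcal{CN}(0,1)$ entries and $\epsilon^2=r\sigma/(Ty_r)$. Put
$\hat{\B S}=\hat{\B L}\hat{\B L}^H$. For $r=0$, put $\hat{\B S}=\B0$. Given
$r$,
\[
 \E\|\epsilon\B L\B E^H\|_F^2\le\epsilon^2T\sigma y_r=r\sigma^2,\qquad
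 \E\|\epsilon^2\B E\B E^H\|_F^2=\epsilon^4Tr(T+r)\le2r\sigma^2 .
\]
With \eqref{eq:resid}, this gives
$M\E\|\B S-\hat{\B S}\|_F^2=O(T'\min\{\bar y,n\})$.

For each value $r\ge1$, the capacity of $D_r\ge Tr$ real Gaussian channels
bounds the conditional information between $\B S$ and $\hat{\B L}$ by
\[
 \frac{D_r}2\log\Big(1+\frac{2y_r^2}{r^2}\Big)
 \le D_n\log\Big(1+\frac{y_r}n\Big)+O(Tr).
\]
Here we used $y_r\le2r$ for $r<n$.

Finally, $H(r)\le\chi(\min\{\bar y,n\})=O(T'\min\{\bar y,n\})$. Indeed,
$\bar y\ge1$ if $\ell=0$, while
$\log(1/\bar y)=\ell+\frac12\log(T'/T)=O(T')$ if $\ell>0$.

Apply \eqref{eq:KL} and \eqref{eq:side} with $\omega=(r,\hat{\B L})$, and then
Jensen's inequality. We obtain
\begin{equation}\label{eq:upper}
 \Cs\le n\Big(2-\frac nT\Big)\log\Big(1+\frac{\bar y}n\Big)
 +O\Big(\frac{T'}T\min\{\bar y,n\}\Big).
\end{equation}
If $\ell=0$, then $\bar y=GP$ and \eqref{eq:upper} gives the upper bound in
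\eqref{eq:all}. If $\ell>0$, it gives $\Cs=O(GP)$, and we use
\eqref{eq:small}. In the range of \eqref{eq:gap}, we have $T\le M$, $\ell=0$
and $1+\bar y/n\le(1+T/n)P\sqrt{M/T}$. Since $n\log(1+T/n)\le T$, the upper
bound in \eqref{eq:gap} follows as well.

\subsubsection{Lower Bound in \eqref{eq:all}}
By rotating the roles of the users, we may use any scheme with at most $K$
active users and average total power $P$. Let $\Gamma_j$ denote a sum of $j$
independent unit exponentials. Like every variable with a log-concave density,
it exceeds its mean with probability at least $1/e$ (Gr\"unbaum's inequality).

Suppose that $\ell<2T$. Then $G\le\sqrt3\,G_0$, where
$G_0=\sqrt{M\min\{M,T\}}$. Use $k=\lceil n/2\rceil$ users with power
$q=\max\{P/k,1/G_0\}$ in a fraction $P/(kq)$ of the intervals, with
$\tau=\lceil T/2\rceil$ pilots. By the ZF rate of \cite[Sec.~III-B]{NLM}, each
active user attains
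\[
 \Big(1-\frac\tau T\Big)\E\log\Big(1+\frac{\tau q^2\,\Gamma_{M-k+1}}
 {1+(k+\tau)q}\Big)
 \ge\frac1{3e}\log\Big(1+\frac{MTq^2}{8(1+Tq)}\Big)
 \ge\frac1{3e}\log\Big(1+\frac{G_0q}{16}\Big).
\]
The last step uses $G_0q\ge1$. For either value of $q$, the sum rate is at
least a constant times $k\log(1+G_0P/k)$, which suffices.

Suppose that $\ell\ge2T$, so that $\ell\ge4$. Choose $s$ with
$M(s-\log(1+s))=\ell$. Then $s\ge\sqrt{2\ell/M}$ and
$s=O(\sqrt{\ell/M}+\ell/M)$. Let one user send $\sqrt s\,\B u$, for a fixed
unit vector $\B u$, with probability $\delta=TP/s\le e^{-\ell}$, and $\B0$
otherwise.

Consider the event $\|\B Y\B u\|^2\ge M(1+s)$. It has probability at least
$1/e$ when the user is on. By Chernoff's bound, it has probability at most
$e^{-\ell}$ when the user is off. Its overall probability is therefore at most
$2e^{-\ell}$. By data processing,
\[
 I(\B x;\B Y)\ge\delta\,D(P_{s\B u\B u^H}\|P_{\B Y})
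 \ge\delta\Big(\frac{\ell-\log2}e-\log2\Big)\ge\frac{\delta\ell}8 ,
\]
where $P_{\B Y}$ is the output law. Hence $\Cs\ge P\ell/(8s)$. This is at least
a constant times $P\min\{\sqrt{M\ell},M\}$, and hence at least a constant times
$GP$.

\subsubsection{Lower Bound in \eqref{eq:gap}}
Let $n$ users send i.i.d.\ $\mathcal{CN}(0,P/n)$ symbols. Then
$\B S=(P/n)\B X\B X^H$, where $\B X$ is a standard complex Gaussian
$T\times n$ matrix. Let $\B X_1$ be its first $n$ rows and $\B X_2$ the rest.
Let $\B\vartheta$ collect the $D_n=n(2T-n)$ real coordinates of the blocks
$(P/n)\B X_1\B X_1^H$ and $(P/n)\B X_2\B X_1^H$ of $\B S$.

The Wishart density of $\B X_1\B X_1^H$ is at most $1/\prod_{j<n}j!$, so its
differential entropy is at least $\frac12n^2\log n-O(n^2)$. The conditional
entropy of $\B X_2\B X_1^H$ given $\B X_1$ is
\[
 (T-n)\Big(n\log(\pi e)+\sum_{j=1}^n\E\log\Gamma_j\Big)
 \ge(T-n)\big(n\log n-O(n)\big).
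\]
Therefore $h(\B\vartheta)\ge D_n\log(P/\sqrt n)-O(D_n)$.

The matrix $\B Y^H\B Y/M-\B I$ estimates the entry $S_{ij}$ with mean-square
error $\E\{(1+S_{ii})(1+S_{jj})\}/M$. This is $O(1/M)$, since $P\le1$. So
$h(\B\vartheta|\B Y)\le-\frac12D_n\log M+O(D_n)$, and
\[
 T\Cs\ge I(\B\vartheta;\B Y)\ge D_n\log\big(P\sqrt{M/n}\big)-O(D_n).
\]
Since $n\le T$ and $D_n\le T^2$, this proves \eqref{eq:gap}.

\end{document}
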